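\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}

\begin{document}

\title{The Emergence of Money\\ without Flexibility or Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Dubey, Sahi and Shubik studied exchange mechanisms subject to five conditions, and ranked them by price complexity $\pi$ and time complexity $\tau$. For $m>3$ commodities they found exactly three strongly minimal mechanisms: the cycle, the complete mechanism, and the star, whose center is money. We prove the same theorem without two of the conditions, Flexibility and Invariance. Here $\tau$ counts the rounds in which an exchange can be guaranteed, which agrees with their definition on their domain. On the larger domain their reduction to graphs fails, and so does the theorem if traders are allowed to foresee the state of the market.

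We then determine how far from the optimum money persists when $\tau\leq2$. For $m\geq20$, the least price complexity of a mechanism that satisfies all five conditions and has no money is exactly $\lceil\sqrt{8(m-2)}\,\rceil+7$. Without Flexibility several currencies can circulate side by side. For $m\geq160$, the least price complexity at which trade can fail to run through currencies is $\lceil2\sqrt m\,\rceil+4$, or one less if $m-1$ is a square.

\textbf{JEL Classification}: C70, C72, C79, D44, D63, D82.

\textbf{Keywords:} exchange mechanism, minimal complexity, prices, money, bimetallism.

\section{Introduction}

Our aim is to find out how little must be assumed about a mechanism of trade for money to emerge from considerations of complexity. The starting point is the theory of Dubey, Sahi and Shubik \cite{DSS}. They impose five conditions on a mechanism, \emph{Anonymity, Aggregation, Non-dissipation, Invariance} and \emph{Flexibility}, and derive in turn prices, markets for pairs of commodities, and money.

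Flexibility comes close to postulating the markets. It says that if an offer of $i$ can bring in some $j$, as part of a bundle, then there is a way of offering $i$ that brings in nothing but $j$. Every mechanism then contains a graph of pairwise markets which is no more complex than the mechanism itself, and the problem becomes one about graphs.

We drop Flexibility, and Invariance with it. Prices still exist (Theorem \ref{prices}). The reduction to graphs is lost, since there are now minimal mechanisms that are not graphical (Theorem \ref{markets}). Our main result is that money emerges all the same: the star, the cycle and the complete mechanism remain the only strongly minimal mechanisms (Theorem \ref{money}). The two discarded conditions thus become consequences of strong minimality.

One point of definition needs care. A trader may have to commit his offer before the state of the market is known, or he may know the state, or he may count on a favorable one. Under Flexibility these conventions give the same time complexity. Without it they differ, and we adopt the first, which is the situation of a player in a Cournot game. The choice is essential: Theorem \ref{timing} finds the optimal complexities under the other two conventions, and under both the star is beaten.

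The star has $(\pi,\tau)=(4,2)$, and one may ask whether money is an accident of this exact optimum. It is not. Among mechanisms in which every exchange takes at most two rounds, money persists until the price complexity reaches the order of $\sqrt m$. We find the exact threshold for all large $m$, both on the domain of \cite{DSS} and on ours (Theorem \ref{threshold}). On ours, the role of money may be shared by several currencies.

\subsection{Related Literature}

Explanations of money usually rest on the preferences of traders, as in search models \cite{KW} or models with transaction costs \cite{Starr}. We follow instead the purely mechanical approach of \cite{DSS} and its companion \cite{DSS2}, from which we take the model and the measures of complexity. Graphical mechanisms were introduced by Dubey and Sahi \cite{DS}. They include the trading posts of Shapley and Shubik \cite{SS}, and Shapley's windows, studied in \cite{SY}. The classification of the strongly minimal \emph{graphs} is the main theorem of \cite{DSS2}, and is an ingredient of \cite{DSS}. We do not use it; it is a special case of our argument.

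Our main tool is the description of prices by the stationary measure of a Markov chain. For graphs this underlies the spanning tree formula of \cite{DSS,DSS2}. The dependence of a ratio of stationary probabilities on individual transition rates has been studied by Comte and Grosof \cite{CG}, who show that a common ancestor joined to the two states by disjoint paths is influential. See also \cite{MUY} on dominators and the factorization of tree polynomials. Lemmas \ref{fork} and \ref{link} are of this kind. The new difficulty in Lemma \ref{fork} is that the destination of a transition may be an arbitrary function of all the rates. Lemma \ref{subgraph} adapts a limit argument of \cite{DSS}.

Our examples with several currencies share out bids pro rata, as is usual at trading posts; compare Sorin's game with exchange rates \cite{Sorin}. For an equilibrium theory of bimetallism, see \cite{VW}.

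\section{Exchange Mechanisms}

Let $V=\{1,\ldots,m\}$ be the set of commodities, with $m\geq2$. Each commodity $i$ has a finite set $K_i$ of \emph{indices}, the different ways in which it can be offered, and $K$ is their disjoint union. An \emph{offer} is a vector $a\in S=\mathbb{R}_+^K$. It uses up the bundle $\bar a$, where $\bar a_i=\sum_{h\in K_i}a_h$. Put $S_+=\mathbb{R}_{++}^K$.

\begin{definition}
An \emph{exchange mechanism} assigns to every finite list of offers $a^1,\ldots,a^n$ whose sum $b$ lies in $S_+$ a list of \emph{returns} $r^1,\ldots,r^n\in\mathbb{R}_+^m$ whose sum is $\bar b$. We call $b$ the \emph{state} of the market.
\end{definition}

\subsection{Conditions on the Mechanisms}

The following will be assumed throughout.

\begin{condition}\label{cond}\hfill
\begin{enumerate}
\item \emph{Anonymity.} Permuting the offers permutes the returns in the same way.
\item \emph{Aggregation.} If two offers are replaced by their sum, then their returns are replaced by their sum, and the other returns do not change.
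\item \emph{Non-dissipation.} Each $r^\alpha-\overline{a^\alpha}$ is zero or has a positive component.
\end{enumerate}
\end{condition}

Linearity of returns, which is obtained in \cite{DS,DSS} in the presence of Invariance, needs nothing more.

\begin{proposition}
There are non-zero vectors $r^h(b)\in\mathbb{R}_+^m$ such that the return to the offer $a$ in state $b$ is $r(a,b)=\sum_h a_h r^h(b)$.
\end{proposition}

\begin{proof}
Merging the other traders shows that the return depends only on $a$ and $b$. Aggregation, applied to $(a,a',b-a-a')$, shows that it is additive in $a$ on the box $0\leq a\leq b$. Being non-negative, it is monotone and hence linear. Non-dissipation excludes $r^h(b)=0$.
\end{proof}

We use this formula for all $a\in\mathbb{R}^K$, and write $\nu(a,b)=r(a,b)-\bar a$ for the \emph{net trade}. The \emph{range} of an index $h$ is the non-empty set
\[
R_h=\{j: r_j^h(b)>0\text{ for some }b\in S_+\}.
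\]
An index $h\in K_i$ is \emph{firm} if $i\notin R_h$, and is a \emph{pure $ij$-index} if $R_h=\{j\}$. The \emph{pure graph} $G(M)$ of a mechanism $M$ is the directed graph on $V$ with an edge $ij$, for $i\neq j$, whenever there is a pure $ij$-index. We fix one such index for each edge and denote it by $ij$ as well.

The two further conditions of \cite{DSS}, which we do \emph{not} impose, are these.

\begin{enumerate}
\item[4.] \emph{Invariance.} If all offers of a commodity are multiplied by a positive number, then its returns are multiplied by that number, and the returns of other commodities do not change.
\item[5.] \emph{Flexibility.} If $h\in K_i$ and $j\in R_h$, then there is a pure $ij$-index.
\end{enumerate}

\subsection{Comments on the Conditions}

The first two conditions make it possible to speak of a state of the market. The third produces consistent prices, and without it the case for money collapses. With an independent trading post for each pair of commodities \cite{ASSY}, every exchange takes one round and every exchange rate depends on two numbers.

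Condition \ref{cond} leaves great freedom. Any vectors $r^h(b)\geq0$ with $\sum_hb_hr^h(b)=\bar b$ define a mechanism satisfying it, provided that in each state there are positive prices at which every index returns the value offered. No continuity in $b$ is required. Our examples are all built in this way, and all satisfy Invariance.

\section{Complexity}

The \emph{index complexity} of commodity $i$ is $k_i=|K_i|$.

\subsection{Time Complexity}

In one \emph{round}, a trader who holds $w\in\mathbb{R}_+^m$ chooses an offer $a$ with $\bar a\leq w$. Then a state $b$ is realized, and his holding becomes $w+\nu(a,b)$.\footnote{As in \cite{DSS}, we do not insist that $a\leq b$. Nothing changes if we insist on it and ask that the exchange be possible from every initial amount. Indeed the proof of Lemma \ref{time} uses finitely many unfavorable states, and these dominate the offers of a small enough trader.}

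\begin{definition}
The \emph{time complexity} $\tau_{ij}$ is the least number of rounds in which a trader who starts with a unit of $i$ can be sure of ending with $j$ alone, whatever states occur. Put $\tau_{ii}=0$ and $\tau=\max\tau_{ij}$. The mechanism is \emph{connected} if $\tau<\infty$.
\end{definition}

These numbers are computed by the usual attractor recursion for reachability games. Let $W_j^0=\{j\}$ and
\[
W_j^{t+1}=W_j^t\cup\{u: R_h\subset W_j^t\text{ for some }h\in K_u\}.
\]

\begin{lemma}\label{time}
We have $\tau_{ij}=\min\{t:i\in W_j^t\}$. In particular, $\tau_{ij}=1$ exactly when $ij$ is an edge of $G(M)$. Under Flexibility, $\tau_{ij}$ is the distance from $i$ to $j$ in $G(M)$, and it remains so if the trader may foresee or even choose the states.
\end{lemma}

\begin{proof}
We show by induction that a holding can surely be turned into $j$ alone in $t$ rounds if and only if it is supported in $W_j^t$. A holding supported in $W_j^{t+1}$ can clearly be moved into $W_j^t$. A trader who holds some $u\notin W_j^{t+1}$ either keeps it, or offers it at an index whose range contains some $v\notin W_j^t$. In the latter case there is a state in which he receives $v$.

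Under Flexibility, everything held after $t$ rounds is within distance $t$ of $i$, whatever the states. Conversely, the trader can follow a shortest path.
\end{proof}

In \cite{DSS} the states may be chosen, and the lemma shows that the two definitions agree on the domain of that paper. Let $\fN=\fN(m)$ be the class of connected mechanisms satisfying Condition \ref{cond}. The domain of \cite{DSS} is the subclass $\fM$ satisfying Invariance and Flexibility as well.

\subsection{The Emergence of Prices}

\begin{theorem}\label{prices}
Let $M\in\fN$. For each state $b$ there is a vector $p(b)\in\mathbb{R}_{++}^m$, unique up to scale, such that $p(b)\cdot\nu(a,b)=0$ for all $a$.
\end{theorem}

\subsection{Price Complexity}

Let $I_{ij}$ be the set of indices $h$ that \emph{influence} the ratio $p_i/p_j$, meaning that the ratio takes different values at two states which differ only in $b_h$. The \emph{price complexities} are $\pi_{ij}=|I_{ij}|$ and $\pi=\max\pi_{ij}$.

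\section{Markets and Currencies}

\subsection{G-mechanisms}

Graphs are directed and simple, and ``connected'' means strongly connected. The mechanism $M_G$ of a connected graph $G$ on $V$ has one index for each edge. Its prices are the positive solution, unique up to scale, of
\begin{equation}\label{balance}
\sum\nolimits_i p_ib_{ij}=p_j\bar b_j\qquad(j\in V),
\end{equation}
and its returns are $r^{ij}(b)=(p_i/p_j)e_j$, where $e_j$ is the $j$th unit vector. These \emph{$G$-mechanisms} form a class $\fM_g\subset\fM$. We ignore the names of indices. By Theorem \ref{prices} and conservation of commodities, a member of $\fN$ whose only indices are the edges of its pure graph $G$ is equal to $M_G$.

\subsection{Mechanisms with Several Currencies}

\begin{definition}
A commodity $c$ is a \emph{currency} if $cj$ is an edge of $G(M)$ for every $j\neq c$. It is a \emph{money} if every $jc$ is an edge too. Let $C$ be the set of currencies. The mechanism is \emph{monetary} if every commodity outside $C$ has an index whose range lies in $C$.
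\end{definition}

In a monetary mechanism everything can be sold for currencies, and each currency buys everything, so $\tau\leq2$. If there is only one currency, it is a money.

Here is the basic example. Choose a set $C$ of $\kappa$ commodities, $1\leq\kappa<m$. Give each $c\in C$ a pure $cj$-index for every $j\neq c$. Give each $v\notin C$ a single index, also called $v$. Determine the prices on $C$ by (\ref{balance}) for the complete graph on $C$ alone, and put
\[
p_v=\sum_{c\in C}\frac{p_cb_{cv}}{b_v},\qquad
r^{cj}(b)=\frac{p_c}{p_j}\,e_j,\qquad
r^v(b)=\sum_{c\in C}\frac{b_{cv}}{b_v}\,e_c .
\]
Thus the sellers of $v$ share whatever currencies were bid for it. Commodities and values are conserved. We call this the \emph{$\kappa$-metallic} mechanism, and for $\kappa=2$ the \emph{bimetallic} mechanism. It is monetary, but for $\kappa\geq2$ it has no money and violates Flexibility.

\subsection{Minimal Mechanisms}

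Write $M\preceq M'$ if each of the numbers $\tau_{ij},\pi_{ij},k_i$ is no larger for $M$ than for $M'$. Let $\fN_*$ and $\fM_*$ be the sets of $\preceq$-minimal elements of $\fN$ and $\fM$. It is proved in \cite{DSS} that $\fM_*\subset\fM_g$. The inclusion is in fact an equality, and it does not extend to $\fN_*$.

\begin{theorem}\label{markets}
We have $\fM_*=\fM_g\subset\fN_*$. For every $m\geq3$ there is a mechanism in $\fN_*$ that is not a $G$-mechanism.
\end{theorem}

\section{The Emergence of Money}

The \emph{star} has the edges $im,mi$ for $i<m$, the \emph{cycle} has the edges $12,23,\ldots,m1$, and the \emph{complete} graph has all edges. We use the same names for their mechanisms, and from now on we allow commodities to be relabeled. A member of a class of mechanisms is \emph{strongly minimal} in the class if its pair $(\pi,\tau)$ is minimal there in the componentwise order.

\begin{theorem}\label{money}
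Let $m>3$. The pair $(\pi,\tau)$ of any $M\in\fN$ is componentwise at least one of the columns of the table
\[
\begin{tabular}{|c|c|c|c|}\hline
 & Star & Cycle & Complete\\\hline
$\pi$ & $4$ & $2$ & $m(m-1)$\\\hline
$\tau$ & $2$ & $m-1$ & $1$\\\hline
\end{tabular}
\]
If it equals a column, then the mechanism $M'$ of that column satisfies $M'\preceq M$. The strongly minimal mechanisms of $\fN_*$ are precisely these three.
\end{theorem}

Since $\fM_*=\fM_g\subset\fN_*$, this contains the corresponding theorems of \cite{DSS,DSS2}. Comparing columns, as in \cite{DSS2}, we also see that for positive weights the star is the unique minimizer of $\lambda\pi+\mu\tau$ on $\fN_*$ whenever $2/(m-3)<\mu/\lambda<m^2-m-4$, and so for all large $m$.

\subsection{Money Away from the Optimum}

Call $M\in\fN$ \emph{two-step} if $\tau\leq2$. No minimality is assumed in the next two theorems.

\begin{theorem}\label{currency}
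Let $m>3$ and let $M$ be two-step.
\begin{enumerate}
\item If $\pi\leq m/3$, then $M$ has a currency. On the other hand, some two-step $G$-mechanism with $\pi\leq3m-4$ has none.
\item If $M$ has exactly $\kappa$ currencies, where $1\leq\kappa\leq m-2$, then $\pi\geq\kappa^2+\kappa+2$. The $\kappa$-metallic mechanism attains this bound.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{threshold}\hfill
\begin{enumerate}
\item For $m\geq160$, the least price complexity of a two-step mechanism in $\fN$ that is not monetary is
\[
\theta(m)=\begin{cases}\lceil2\sqrt m\,\rceil+3&\text{if $m-1$ is a perfect square,}\\ \lceil2\sqrt m\,\rceil+4&\text{otherwise.}\end{cases}
\]
\item For $m\geq20$, the least price complexity of a two-step mechanism in $\fM$ that has no money is $\lceil\sqrt{8(m-2)}\,\rceil+7$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{eight}
For $m\geq160$, every two-step mechanism in $\fN$ with $\pi\leq7$ has a money. The bimetallic mechanism has $\pi=8$ and no money.
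\end{corollary}

\begin{remark}
The restriction to two steps is needed: two stars whose centers are joined in both directions have $(\pi,\tau)=(6,3)$ and no currency. We have not determined the thresholds of Theorem \ref{threshold} for small $m$, nor the best constant in place of $1/3$ in Theorem \ref{currency}.
\end{remark}

\subsection{Traders Who Foresee the Market}

Let $\tau'$ be the least $t$ such that, for every state $b$, a trader who knows that the state will remain $b$ can convert any commodity into any other in $t$ rounds. Let $\tau''$ be the least $t$ that suffices when he may choose the states. On $\fM$ both are equal to $\tau$.

\begin{theorem}\label{timing}
Let $m\geq3$. Mechanisms that satisfy Condition \ref{cond} and have $\tau'<\infty$ admit unique prices, and among them the minimal pairs $(\pi,\tau')$ are exactly $(2,2)$ and $(2m-2,1)$. Both are attained by mechanisms satisfying Invariance, and one of these has $(\pi,\tau'')=(2,1)$.
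\end{theorem}

So Flexibility cannot be dropped if time is measured by $\tau'$ or $\tau''$. On the larger domain, money owes its advantage to the fact that traders must act before they see the market.

\section{Proof of Theorem \ref{prices}}

Fix $b$ and consider the subspace $L=\{\nu(a,b):a\in\mathbb{R}^K\}$. Since $\nu(b,b)=0$, we have $\varepsilon\nu(a,b)=\nu(\frac12b+\varepsilon a,b)$, and for small $\varepsilon>0$ the offer on the right lies between $0$ and $b$. By Non-dissipation, $L$ contains no non-zero vector $\leq0$. Stiemke's theorem \cite{Stiemke} states that such a subspace is orthogonal to a strictly positive vector $p$.

For uniqueness, let a trader convert $e_i$ into $te_j$ while the state stays at $b$. His net trades add up to $te_j-e_i\in L$, so $p_i/p_j=t$. \ \rule{0.5em}{0.5em}

\section{Influential Indices}

Fix $M\in\fN$. We say that $h$ \emph{separates} $i$ from $j$ if $h\in I_{ij}$. Since $p_i/p_k=(p_i/p_j)(p_j/p_k)$, not being separated by $h$ is an equivalence relation. This gives a counting principle.

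\begin{lemma}\label{count}
If $h$ separates some pair in a set of $n$ commodities, then it separates at least $n-1$ pairs in the set. Equality holds only if $h$ \emph{isolates} one of the commodities, that is, separates exactly the pairs containing it.
\end{lemma}

\begin{proof}
A class of size $s$, with $0<s<n$, accounts for $s(n-s)$ separated pairs. This is at least $n-1$, with equality only for $s=1$ or $s=n-1$.
\end{proof}

To each state $b$ we attach a Markov chain on $V$. At $u$ the chain selects an index $h\in K_u$ with probability $b_h/\bar b_u$. It then moves to $v$ with probability $p_vr^h_v(b)/p_u$. These last numbers add up to $1$ by Theorem \ref{prices}. All we shall use about them is that they vanish outside $R_h$.

The chain is irreducible by Lemma \ref{time}, and conservation of commodities says that $(p_u\bar b_u)$ is a stationary measure. Let $q_{ij}$ be the probability that the chain, started at $i$, visits $j$ before it returns to $i$. Passages from $i$ to $j$ alternate with passages from $j$ to $i$, so they have the same long-run frequency. Hence
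\begin{equation}\label{escape}
\frac{p_i}{p_j}=\frac{\bar b_j\,q_{ji}}{\bar b_i\,q_{ij}}.
\end{equation}

Call a set $A$ a \emph{basin} of $j$ if it can be listed, beginning with $j$, so that every later element $v$ has an index $\sigma(v)\in K_v$ whose range consists of earlier elements. For example, $W_j^t$ is a basin of $j$.

\begin{lemma}\label{own}\hfill
\begin{enumerate}
\item If $h\in K_u$ and $R_h$ lies in a basin of $j$ that does not contain $u$, then $h\in I_{uj}$.
\item Each $I_{ij}$ contains a firm index of $i$ and a firm index of $j$.
\item Every firm index separates some pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_h\to\infty$ with the other coordinates fixed. From any point of the basin $A$, the chain reaches $j$ inside $A$ with probability at least $\prod_{v\in A\setminus\{j\}}b_{\sigma(v)}/\bar b_v$, which is constant. So $q_{uj}$ is bounded away from $0$, and $p_u/p_j\to0$ by (\ref{escape}). This proves (1). For (2), apply (1) to $W_j^{t-1}$ with $t=\tau_{ij}$, and then exchange $i$ and $j$. For (3), a firm index $h\in K_u$ satisfies $p_ub_h\leq\sum_{v\neq u}p_v\bar b_v$, so the price ratios cannot all stay fixed as $b_h\to\infty$.
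\end{proof}

The next lemma is the key step. It shows that a mechanism cannot conceal the influence of a third commodity by adjusting the composition of its bundles.

\begin{lemma}\label{fork}
Let $A$ and $B$ be disjoint basins of $j$ and $k$, and let $u\notin A\cup B$. Let $h,h'\in K_u$ satisfy $R_h\subset A$ and $R_{h'}\subset B$. Suppose that $\tau\leq2$, or that $A=\{j\}$ and $B=\{k\}$. Then $h,h'\in I_{jk}$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $h$. For each $v\neq u$ choose $g_v\in K_v$ such that $\tau_{wu}<\tau_{vu}$ for all $w\in R_{g_v}$. Put
\[
U=(A\cup B)\setminus\{j,k\},\qquad U'=\{v\in U:\tau_{vu}=2\}.
\]
If $U$ is not empty then $\tau\leq2$. So in all cases no range $R_{g_v}$ meets $U'$, and $R_{g_v}=\{u\}$ for $v\in U\setminus U'$.

Let $\varepsilon\to0$ and $\eta=\varepsilon^{m+1}$. Give weight $1$ to $h'$ and to each $g_v$ with $v\notin U'$. Give weight $\varepsilon$ to the basin index $\sigma(v)$ of each $v\in U$. Give weight $\eta$ to all other indices except $h$. Define states $b^+$ and $b^-$ by these weights together with $b_h^+=1/\eta$ and $b_h^-=\eta$.

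In state $b^+$, say that the chain \emph{errs} when it selects $h'$ or an index of weight $\eta$. At each step this has probability $O(\varepsilon^m)$. Start the chain at $u$. Unless it errs, it enters $A$ and moves down the listing of $A$ until it reaches $j$ or returns to $u$, which takes at most $m$ steps. Each such attempt reaches $j$ without error with probability at least a constant times $\varepsilon^{m-3}$, and errs with probability $O(\varepsilon^m)$. So in state $b^+$ the chain started at $u$ visits $j$ before $k$ with probability tending to $1$. In the same way, in state $b^-$ it visits $k$ before $j$ with probability tending to $1$.

Now start the chain at $j$ or at $k$, in either state. With probability tending to $1$ it selects only the indices $g_v$ until it reaches $u$, and $\tau_{vu}$ strictly decreases during this descent. Therefore
\[
q_{kj}(b^+)\to1,\qquad q_{jk}(b^-)\to1 .
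\]
If $\tau_{ju}\leq\tau_{ku}$, the descent from $j$ misses $k$, so $q_{jk}(b^+)\to0$. Then $q_{kj}/q_{jk}$ tends to infinity at $b^+$ and is bounded at $b^-$. Otherwise the descent from $k$ misses $j$, so $q_{kj}(b^-)\to0$. Then $q_{kj}/q_{jk}$ tends to $0$ at $b^-$ and is bounded away from $0$ at $b^+$. Since $\bar b_j$ and $\bar b_k$ are the same in the two states, (\ref{escape}) gives $h\in I_{jk}$.
\end{proof}

\begin{lemma}\label{subgraph}
Let $H$ be a connected subgraph of $G(M)$ containing $i$ and $j$. An edge that influences $p_i/p_j$ in $M_H$ also does so in $M$.
\end{lemma}

\begin{proof}
Fix the weights on the edges of $H$ and let all other weights tend to $0$. The transition probabilities out of the vertices of $H$ converge to those of $M_H$, whose chain is irreducible. So $q_{ij}$, $q_{ji}$ and, by (\ref{escape}), $p_i/p_j$ converge to their values in $M_H$. A limit of functions that do not depend on a variable does not depend on it either.
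\end{proof}

For $G$-mechanisms there is an exact criterion. A path may consist of a single vertex.

\begin{lemma}\label{link}
In $M_G$, the edge $uv$ lies in $I_{ij}$ if and only if no single vertex meets all paths from $\{u,v\}$ to $\{i,j\}$.
\end{lemma}

\begin{proof}
Let $\phi_x$ be the probability, in state $b$, that the chain started at $x$ reaches $i$ before $j$; thus $\phi_i=1$ and $\phi_j=0$. The sum $\sum_yb_{xy}(\phi_y-\phi_x)$ vanishes for $x\neq i,j$. It equals $-\bar b_iq_{ij}$ for $x=i$ and $\bar b_jq_{ji}$ for $x=j$. Let $b'$ be obtained by adding $t\neq0$ to $b_{uv}$, and let $p'=p(b')$. By (\ref{balance}) we have $\sum_{xy}p'_xb'_{xy}(\phi_y-\phi_x)=0$, that is,
\[
p'_i\bar b_iq_{ij}-p'_j\bar b_jq_{ji}=t\,p'_u(\phi_v-\phi_u).
\]
Comparing with (\ref{escape}), we see that the price ratio changes exactly when $\phi_u\neq\phi_v$.

If a vertex $z$ meets all the paths, then $\phi_u=\phi_z=\phi_v$ in every state. If no vertex does, Menger's theorem gives two vertex-disjoint paths from $\{u,v\}$ to $\{i,j\}$. With weight $1$ on their edges and small weights elsewhere, $|\phi_u-\phi_v|$ is close to $1$.
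\end{proof}

\begin{corollary}\label{twocur}
In the complete mechanism every $\pi_{ij}$ equals $m(m-1)$. In a $G$-mechanism with two currencies $c,c'$ we have $\pi_{cc'}\geq m$.
\end{corollary}

\begin{proof}
The first statement is immediate. For the second, $cc'$ and $c'c$ lie in $I_{cc'}$. For any other vertex $v$, a shortest path from $v$ to $\{c,c'\}$ misses one of the two currencies, say $c$, and then $cv\in I_{cc'}$.
\end{proof}

\subsection{Two-step Mechanisms}

Let $\Out[u]$ consist of $u$ and its out-neighbors in $G(M)$, and let $\In[u]$ consist of $u$ and its in-neighbors. Let $d_u$ be the out-degree of $u$ and $f_u\geq d_u$ the number of its firm indices. Let $E$ be the set of non-currencies that have no index with range in $C$, so that $M$ is monetary exactly when $E$ is empty.

Suppose that $M$ is two-step. For all $u\neq j$ we can then fix a firm index $g_{uj}\in K_u$ whose range lies in $\In[j]$. It belongs to $I_{uj}$ by Lemma \ref{own}. If $\In[j]$ and $\In[k]$ are disjoint, then for every $u\neq j,k$ Lemma \ref{fork} applies to $g_{uj}$ and $g_{uk}$, with the basins $\In[j]\setminus\{u\}$ and $\In[k]\setminus\{u\}$. Thus
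\begin{equation}\label{disjoint}
\In[j]\cap\In[k]=\emptyset\quad\Longrightarrow\quad\pi_{jk}\geq2m-2 .
\end{equation}

Say that a commodity $k\notin T$ is \emph{clear of} the set $T$ if there is some $l\notin\bigcup_{t\in T}\Out[t]$ with $l=k$ or $l\notin E$.

\begin{lemma}\label{clear}
Let $M$ be two-step.
\begin{enumerate}
\item If $k$ is clear of $\{u\}$, then $I_{uk}$ contains all firm indices of $u$. In particular, every non-currency $u$ has $|\Out[u]|\leq f_u+1\leq\pi$.
\item If $yv$ is an edge and $k$ is clear of $\{y,v\}$, then $I_{vk}$ contains $yv$ and every $h\in K_y$ whose range misses $y$ and $v$. In particular, it contains all edges leaving $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be clear of $T$, with $l$ as in the definition. We claim that $V\setminus T$ is a basin of $k$. Since $\In[l]$ misses $T$, listing $l$, then the rest of $\In[l]$, then the rest of $V\setminus T$ shows that it is a basin of $l$. Suppose $l\neq k$. Then $l\notin E$, and $T$ contains no currency. So we may list $k$, the currencies, $l$, and then the remaining elements in their previous order, omitting repetitions. This proves the claim.

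Part (1) now follows from Lemma \ref{own}; for the last assertion take $k\notin\Out[u]$. For (2), apply Lemma \ref{fork} at $y$ with the basins $\{v\}$ and $V\setminus\{y,v\}$. At least one index of $y$ has its range in the second basin, namely $g_{yl}$.
\end{proof}

\section{Proof of Theorem \ref{markets}}

Suppose $M\in\fN$ and $M\preceq M_G$. Each edge $ij$ of $G$ has $\tau_{ij}(M)=1$, so it is an edge of $G(M)$. The bounds on the $k_i$ leave no room for other indices. Hence $M=M_G$, and $M_G$ is minimal in both $\fN$ and $\fM$.

Next, Lemma \ref{subgraph} gives the following principle for $M\in\fN$ and $G=G(M)$:
\begin{equation}\label{principle}
\text{if each $\tau_{ij}(M)$ is the distance from $i$ to $j$ in $G$, then $M_G\preceq M$.}
\end{equation}
If in addition $M$ is minimal, then it has no more indices than $M_G$, and so $M=M_G$. By Lemma \ref{time} this applies to every $M\in\fM_*$. Thus $\fM_*=\fM_g$.

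Finally, let $m\geq3$. The bimetallic mechanism has two currencies $c,c'$ with $p_c/p_{c'}=b_{c'c}/b_{cc'}$. Complexities are non-negative integers, so some $M\in\fN_*$ lies below it in the order $\preceq$. In $M$ the commodities $c,c'$ are still currencies, and $\pi_{cc'}\leq2$. By Corollary \ref{twocur}, $M$ is not a $G$-mechanism. \ \rule{0.5em}{0.5em}

\section{Proof of Theorem \ref{money}}

Every vertex $j$ of $G(M)$ has an incoming edge, for otherwise $W_j^t=\{j\}$ for all $t$. Consequently, if no vertex has two outgoing edges, then $G(M)$ is a disjoint union of cycles covering $V$.

\begin{proposition}\label{three}
If $\pi\leq3$, then $G(M)$ is the cycle and $\tau=m-1$. If $\pi\leq2$, then moreover the edges of the cycle are the only firm indices.
\end{proposition}

\begin{proof}
Two edges $uj,uk$ would give $\pi_{jk}\geq4$ by Lemmas \ref{own} and \ref{fork}. So $G(M)$ is a disjoint union of cycles.

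Suppose it contains two cycles $\Gamma,\Gamma'$. Fix $j\in\Gamma'$, and choose $u\in\Gamma$ with $t=\tau_{uj}$ least. Some $h\in K_u$ has its range in $W_j^{t-1}$, which misses $\Gamma$. The set $W_j^{t-1}\cup\Gamma'$ is a basin of every vertex of $\Gamma'$, so $h$ separates $u$ from all of these vertices. Choose $u'\in\Gamma'$ and $h'\in K_{u'}$ symmetrically, and take further vertices $v\in\Gamma$ and $v'\in\Gamma'$. By Lemma \ref{own}, the edges leaving $u$ and $v$ separate $u$ from $v$, and the edges leaving $u'$ and $v'$ separate $u'$ from $v'$.

We have found six distinct indices, each of which separates at least three of the six pairs in $Q=\{u,v,u',v'\}$. Since $\pi\leq3$, equality holds throughout. So each of these indices isolates one element of $Q$, and each pair is separated by exactly three of them. If $n_x$ of them isolate $x$, then $n_x+n_y=3$ for all distinct $x,y\in Q$. This forces $n_x=3/2$, which is absurd. Hence $G(M)$ is a single cycle.

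Call a firm index \emph{extra} if it is not an edge of the cycle. Each $I_{ij}$ contains the edges leaving $i$ and $j$, and each extra index separates some pair. So there are none if $\pi\leq2$. Any two extra indices $h,h'$ would separate a common pair. Indeed, suppose that $h$ separates $x$ from $y$ and $h'$ does not. Then $h'$ separates some $z$ from both $x$ and $y$, and $h$ separates $z$ from one of them. So for $\pi\leq3$ there is at most one extra index, say in $K_u$. Only firm indices enter the recursion for $W_u^t$, and those of $u$ do not matter. The successor of $u$ therefore needs $m-1$ rounds to reach $u$.
\end{proof}

\begin{proposition}\label{four}
If $m>3$, $\tau\leq2$ and $\pi\leq4$, then $G(M)$ is the star.
\end{proposition}

\begin{proof}
\emph{Case 1: there is a currency $c$.} For distinct $j,k\neq c$, Lemmas \ref{own} and \ref{fork} show that $I_{jk}$ consists of $cj$, $ck$, one index of $j$ and one index of $k$. By Lemma \ref{fork} again, no $u\neq c$ has edges to two commodities other than $c$. As $m>3$, there is then some $j\notin\Out[u]\cup\{c\}$, and Lemma \ref{clear} gives $f_u=1$.

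Let $h$ be the firm index of $u$. It equals $g_{uj}$ for every $j\neq u$. So any $v\in R_h$ has edges to all commodities other than $u$ and $v$, and $f_v\geq m-2\geq2$. This forces $v=c$. Thus $R_h=\{c\}$ for every $u\neq c$, and $G(M)$ is the star.

\emph{Case 2: there is no currency, and $f_u=1$ for some $u$.} Let $h$ be the firm index of $u$. As before, each $v\in R_h$ has edges to all commodities other than $u$ and $v$. Not being a currency, it has no edge to $u$. Fix $v\in R_h$ and an edge $ju$; then $j\notin R_h$. Choose $k\notin\{u,v,j\}$.

The set $\{k\}\cup R_h\cup\{u\}$ is a basin of $k$ that misses $j$, so $ju\in I_{jk}$. Since $uk$ is not an edge, $ju$ differs from $g_{jk}$. Hence $I_{jk}$ contains the five indices $ju$, $g_{jk}$, $g_{kj}$, $vj$, $vk$, a contradiction.

\emph{Case 3: there is no currency, and $f_u\geq2$ for all $u$.} There are at least $2m$ firm indices, and each separates at least $m-1$ pairs. The sum of the $\pi_{ij}$ over unordered pairs is at most $2m(m-1)$. So every firm index isolates a commodity.

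Suppose that $uj$ and $uk$ are distinct edges. Then $uj$ separates $j$ from both $u$ and $k$, so it isolates $j$. But by Lemma \ref{clear} it also separates $u$ from any $l\notin\Out[u]$, a contradiction. So $G(M)$ is a disjoint union of cycles. As $m>3$, it has two non-adjacent vertices $j,k$. Then $\In[j]$ and $\In[k]$ are disjoint, and (\ref{disjoint}) gives $\pi\geq6$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{money}]
The entries of the table follow from Corollary \ref{twocur} and from the solutions of (\ref{balance}), which are $p_i/p_m=b_{mi}/b_{im}$ for the star and $p_i=1/\bar b_i$ for the cycle.

Let $M\in\fN$. If $\tau=1$, then $G(M)$ is complete and $\pi\geq m(m-1)$ by Lemma \ref{subgraph}. If $\pi\leq3$, then $\tau=m-1$ by Proposition \ref{three}, and $\pi\geq2$ by Lemma \ref{own}. In all other cases $\pi\geq4$ and $\tau\geq2$. This proves the first assertion.

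Suppose that $(\pi,\tau)$ equals a column. By the preceding paragraph and Propositions \ref{three} and \ref{four}, $G(M)$ is the graph of that column and the $\tau_{ij}$ are its distances. So (\ref{principle}) gives the second assertion, and if $M\in\fN_*$ then $M$ is the mechanism of that graph. Finally, the three columns are incomparable for $m>3$, and the three mechanisms lie in $\fN_*$ by Theorem \ref{markets}.
\end{proof}

\section{Proof of Theorem \ref{currency}}

(1) Suppose that there is no currency, and fix $j$. By (\ref{disjoint}) we may assume that every $k\neq j$ lies in $\Out[y]$ for some $y\in\In[j]$. Each of these sets contains $j$, so $\sum_{y\in\In[j]}d_y\geq m-1$.

For each $y\in\In[j]$, Lemma \ref{clear} shows that at least $m-2\pi+1$ commodities $k$ lie outside $\Out[y]\cup\Out[j]$. It also shows that for these $k$ the set $I_{jk}$ contains all edges leaving $y$. If $\pi\leq m/3$, it follows that
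\[
(m-1)\pi\geq\sum_{k\neq j}\pi_{jk}\geq(m-1)(m-2\pi+1).
\]
This gives $3\pi\geq m+1$, a contradiction.

For the example, join $1$ and $2$ in both directions. Give every other vertex an edge to each of them and an edge from exactly one of them, using both $1$ and $2$ in the latter role. The graph has diameter $2$, no currency, and $3m-4$ edges.

(2) Take two non-currencies $v,w$. For $c\in C$, apply Lemma \ref{fork} at $c$ with the basins $\{v\}\cup(C\setminus\{c\})$ and $\{w\}$. It shows that $I_{vw}$ contains $cv$, $cw$ and all the edges from $c$ to other currencies. Adding an index of $v$ and an index of $w$, we get $\pi\geq\kappa(\kappa+1)+2$. In the $\kappa$-metallic mechanism, the price formulas show that no ratio involves more indices than this. \ \rule{0.5em}{0.5em}

\section{Proof of Theorem \ref{threshold}}

Put
\[
F(n)=2+(\lceil n/2\rceil+1)(\lfloor n/2\rfloor-1),
\]
so that $F(2t)=t^2+1$ and $F(2t+1)=t^2+t$. The least $n$ with $\lfloor n^2/4\rfloor\geq m$ is $\lceil2\sqrt m\,\rceil$. Comparing the two functions, we see that $\theta(m)-4$ is the least $n$ with $F(n)\geq m$.

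\subsection{The Examples}

Let $s,D$ be positive integers with $sD\geq m-2$. Set aside two commodities $c$ and $x$. Divide the others into at most $s$ groups of size at most $D$, and choose a \emph{leader} in each group. Draw edges from $c$ to every other commodity, from every member of a group to $c$, and from each leader to the other members of its group. It remains to give indices to $x$. We normalize $p_c=1$, and write $y$ for a leader and $v$ for another member of its group.

For part (2), draw edges from $x$ to the leaders. The graph has diameter $2$ and no money. Its prices are
\[
p_x=\frac{b_{cx}}{\bar b_x},\qquad
p_y=\frac{b_{cy}+p_xb_{xy}}{\bar b_y},\qquad
p_v=\frac{b_{cv}+p_yb_{yv}}{b_{vc}},
\]
so $\pi\leq(s+1)+2(D+3)$. Let $n=\lceil\sqrt{8(m-2)}\,\rceil$, let $D$ be an integer nearest to $n/4$, and let $s=n-2D$. Then $sD\geq n^2/8-1/2$, so the integer $sD$ is at least $m-2$. This gives $\pi\leq n+7$.

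For part (1), introduce for each leader $y$ two new indices $h_y\in K_x$ and $h'_y\in K_y$. To begin with, let $h_y$ return only $c$, and let offers at $h'_y$ simply be handed back. All markets clear at the prices
\[
p_x=\frac{b_{cx}}{\bar b_x},\qquad
p_y=\frac{b_{cy}}{\bar b_y-b_{h'_y}},\qquad
p_v=\frac{b_{cv}+p_yb_{yv}}{b_{vc}}.
\]
Now let $h_y$ and $h'_y$ swap parts of their total returns, each part having the value $\frac12\min(p_xb_{h_y},\,p_yb_{h'_y})$. Prices are unaffected, and the range of $h_y$ becomes $\{c,y\}$.

The resulting mechanism is two-step, because both $c$ and $y$ can be exchanged directly for $c$ or for any member of the group of $y$. It is not monetary, because $c$ is the only currency and $x\in E$. The prices $p_x,p_y,p_v$ depend on at most $s+1$, $D+1$ and $D+3$ indices respectively. With $n=\theta(m)-4$, $s=\lceil n/2\rceil+1$ and $D=\lfloor n/2\rfloor-1$, we get
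\[
\pi\leq\max(s+D+4,\;2D+6)=\theta(m).
\]

\subsection{The Lower Bound on $\fN$}

Let $m\geq160$, and suppose that $M$ is two-step, with $E\neq\emptyset$ and $\pi<\theta(m)$. Then $\pi<2\sqrt m+4<m/5$, so there is a currency $c$ by Theorem \ref{currency}.

For $x\in E$ and each firm $h\in K_x$, choose a non-currency in $R_h$, and let $Y(x)$ be the set of those chosen. Looking at the indices $g_{xj}$, we find
\begin{equation}\label{cover}
|Y(x)|\leq f_x<\pi,\qquad V\setminus\{x\}\subset\bigcup\nolimits_{y\in Y(x)}\Out[y].
\end{equation}

\emph{Step 1: $|E|\leq m-2\pi$.} Suppose not; then $|E|>3\pi$. Let $y$ be a non-currency for which $D=|\Out[y]\cap E|$ is largest. By (\ref{cover}), $f_xD\geq|E|-1$ for all $x\in E$. In particular $D>3$, so there is an edge $yv$ with $v\in E$.

By Lemma \ref{own}, $I_{cv}$ contains an index of $v$ and the edge $cw$ for each $w\in\In[v]\setminus\{c\}$. So $|\In[v]|\leq\pi$, and we can choose
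\[
x\in E\setminus(\Out[y]\cup\Out[v]\cup\In[v]).
\]
By Lemmas \ref{clear} and \ref{fork}, $I_{vx}$ contains the firm indices of $v$ and of $x$, the edges leaving $y$, and $cv,cx$. Hence
\[
\pi-1\geq\frac{2(|E|-1)}{D}+D\geq\sqrt{8(|E|-1)}\geq\sqrt{8(m-2\pi)} .
\]
This gives $(\pi+7)^2\geq8m+48$. But $(2\sqrt m+11)^2<8m+48$ for $m\geq160$, a contradiction.

\emph{Step 2.} Let $T$ consist of one non-currency, or of two non-currencies joined by an edge. Then $\bigcup_{t\in T}\Out[t]$ has fewer than $2\pi$ elements, so by Step 1 it misses some $l\notin E$. Thus \emph{every} commodity outside $T$ is clear of $T$, and we may use Lemma \ref{clear} freely.

\emph{Step 3.} Fix $x\in E$, and put $Y=Y(x)$, $s=|Y|$ and $\kappa=|C|$. By (\ref{cover}), we can partition $V\setminus(C\cup Y\cup\{x\})$ into possibly empty sets $Z_y\subset\Out[y]$, $y\in Y$. Put $D_y=|Z_y|+1$, so that
\[
\sum\nolimits_{y\in Y}D_y=m-1-\kappa .
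\]
Number $Y$ as $y_1,\ldots,y_s$ so that the corresponding values satisfy $D_1\geq D_2\geq\cdots$. Each of $s,D_1,\kappa$ is at most $\pi$, the last by Theorem \ref{currency}. Since $m>5\pi$, it follows that $s\geq2$ and $D_2\geq2$.

For $y=y_1,y_2$ choose $v\in Z_y$, taking it in the range of $g_{yx}$ if that is possible. Call the two choices $v_1,v_2$. We claim that for every $k\neq y,v$,
\begin{equation}\label{group}
|I_{vk}\cap(K_y\cup K_v)|\geq D_y+1 .
\end{equation}
By Lemma \ref{clear}, $I_{vk}$ contains the $D_y-1$ edges from $y$ to $Z_y$ and all firm indices of $v$. If the range of $g_{yx}$ misses $Z_y$, then $g_{yx}$ is a further member of $I_{vk}$. Otherwise $vx$ is an edge. In that case $f_v\geq2$, since $f_v=1$ would put every commodity other than $v$ in $\Out[x]$, which has at most $\pi$ elements. This proves (\ref{group}).

By Lemma \ref{fork}, for each currency $c$ the set $I_{v_1x}$ contains $cy_1,cv_1,cx$, and the set $I_{v_1v_2}$ contains $cy_1,cv_1,cy_2,cv_2$. The former set also contains the firm indices of $x$. So
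\[
\pi\geq(D_1+1)+s+3\kappa,\qquad\pi\geq(D_1+1)+(D_2+1)+4\kappa .
\]
With $n=\pi-4$ and $s'=s+\kappa-1$, these give $D_1+s'\leq n$ and $D_2\leq\lfloor n/2\rfloor-1$. Therefore
\[
m-2\leq D_1+(s'-1)D_2\leq(D_1-D_2+s')D_2\leq(n-D_2)D_2\leq F(n)-2 .
\]
Thus $F(\pi-4)\geq m$, contrary to $\pi<\theta(m)$. This proves part (1).

\subsection{The Lower Bound on $\fM$}

Let $m\geq20$, so that $\lceil\sqrt{8(m-2)}\,\rceil+7\leq m-1$. By Lemma \ref{time} and (\ref{principle}), it suffices to treat $M=M_G$, where $G$ has diameter at most $2$ and no money. We may assume that $\pi\leq m-2$.

We first show that $G-z$ is connected for every non-currency $z$. If not, $V\setminus\{z\}$ splits into non-empty sets $B,B'$ with no edge from $B'$ to $B$. As the diameter is at most $2$, $uz$ and $zv$ are edges for all $u\in B'$ and $v\in B$. Take $j\notin\Out[z]$. Every vertex other than $z$ has a path to $j$ that avoids $z$. So all these $m-1$ edges lie in $I_{zj}$ by Lemma \ref{link}, a contradiction.

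It follows that only a currency can meet all paths from one pair of vertices to another. If there were no currency, Lemma \ref{link} would make every edge influential, and $\pi\geq m$. By Corollary \ref{twocur} there is thus exactly one currency $c$. Let $U_{ij}$ be the set of vertices that have a path to $\{i,j\}$ in $G-c$. By Lemma \ref{link}, $I_{ij}$ contains every edge with an endpoint in $U_{ij}$. Hence
\begin{equation}\label{sum}
\pi_{ij}\geq\sum\nolimits_{u\in U_{ij}}(d_u+1).
\end{equation}

Since $c$ is not a money, some $x$ has no edge to $c$. Let $Y$ be the set of its $s=d_x$ out-neighbors, and define $Z_y$ and $D_y$ as in Step 3, so that $\sum D_y=m-2$. If $s=1$ or $D_2=1$, then (\ref{sum}) gives $\pi_{y_1c}\geq s+1+D_1=m$. So $s\geq2$ and $D_2\geq2$, and we can choose $v_1,v_2$ as in Step 3.

For $(y,v)=(y_1,v_1)$ and $(y_2,v_2)$ we have $d_y+d_v\geq D_y+1$. Indeed, either $g_{yx}$ is an edge that does not end in $Z_y$, or $vx$ is an edge. In the latter case $v$ needs a second edge in order to reach $c$ in two steps. Now $U_{v_1v_2}$ contains $x,y_1,v_1,y_2,v_2$, and so
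\[
\pi\geq s+D_1+D_2+7\geq2\sqrt{s(D_1+D_2)}+7\geq\sqrt{8(m-2)}+7 .
\]
The last step uses $(D_1+D_2)/2\geq(m-2)/s$. This proves part (2). \ \rule{0.5em}{0.5em}

\begin{proof}[Proof of Corollary \ref{eight}]
A two-step mechanism with $\pi\leq7$ is monetary by Theorem \ref{threshold}. If it has $\kappa\geq2$ currencies, then $\kappa(\kappa-1)\leq7$ by Lemma \ref{subgraph} and Corollary \ref{twocur}. So $\kappa\leq m-2$, and Theorem \ref{currency} gives $\pi\geq8$. Hence $\kappa=1$, and the currency is a money. The bimetallic mechanism has $\pi=8$ by Theorem \ref{currency}.
\end{proof}

\section{Proof of Theorem \ref{timing}}

The proof of Theorem \ref{prices} applies whenever $\tau'<\infty$.

For the lower bounds, let $J_u$ be the set of indices of $u$ that influence some price ratio. Start from any state and increase the offers at the other indices $h\in K_u$ until $p_ub_h>\sum_{v\neq u}p_v\bar b_v$ for each of them. Prices do not change. In the new state each of these indices must return some of commodity $u$. A trader can get rid of $u$, so $|J_u|\geq1$. If $\tau'=1$, then for each $j\neq u$ some index of $u$ returns only $j$ in this state, so $|J_u|\geq m-1$. Lemma \ref{count} gives $\pi\geq\frac2m\sum_u|J_u|$. Thus $\pi\geq2$ always, and $\pi\geq2m-2$ if $\tau'=1$.

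For the constructions, give each commodity $n$ \emph{main} indices and $2m$ \emph{spare} indices. Let $1/p_i$ be the total offer at the main indices of $i$, so that $\pi=2n$. The main offers of $i$ then have total value $1$. Let $X_i$ be the total value of its spare offers.

In each state we assign destinations to some of the indices, in such a way that the total value sent to $j$ is at most $1+X_j$. These offers are filled at the prices $p$. The remaining indices share the leftover bundle in proportion to their values. This conserves commodities and values. The assignment will depend only on values, with ties broken by labels, so Invariance holds.

Given the state, renumber the commodities so that $X_1\geq\cdots\geq X_m$. Each of the $m$ smallest spare offers of $i$ has value at most $X_i/m$. Assign one of them to each $j<i$. The value sent to $j$ in this way is at most $X_j$.

If $n=1$, assign the main index of $i$ to $m+1-i$, so that each commodity is sent a further value of $1$. A trader can go from $i$ to $j$ by way of $m+1-i$ if $j\leq m+1-i$, and by way of $m+1-j$ otherwise. So $\tau'\leq2$, and equality follows from the lower bound. If he can choose a state with $X_j>X_i$, one round suffices, so $\tau''=1$.

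If $n=m-1$, assign to each $j>i$ the $(j-1)$st largest main offer of $i$. Its value is at most $1/(j-1)$, so $j$ is sent a further value of at most $1$. Now every exchange is direct, and $(\pi,\tau')=(2m-2,1)$. \ \rule{0.5em}{0.5em}

\begin{thebibliography}{99}

\bibitem{ASSY} R. Amir, S. Sahi, M. Shubik and S. Yao, A strategic market game with complete markets, \emph{Journal of Economic Theory} 51 (1990), 126--143.

\bibitem{CG} C. Comte and I. Grosof, Graph-based product form, arXiv:2502.13890.

\bibitem{DS} P. Dubey and S. Sahi, Price-mediated trade with quantity signals: an axiomatic approach, \emph{Journal of Mathematical Economics} 39 (2003), 377--389.

\bibitem{DSS} P. Dubey, S. Sahi and M. Shubik, Graphical exchange mechanisms, \emph{Games and Economic Behavior} 108 (2018), 452--465; arXiv:1512.04637.

\bibitem{DSS2} P. Dubey, S. Sahi and M. Shubik, Money as minimal complexity, \emph{Games and Economic Behavior} 108 (2018), 432--451; arXiv:1512.02317.

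\bibitem{KW} N. Kiyotaki and R. Wright, On money as a medium of exchange, \emph{Journal of Political Economy} 97 (1989), 927--954.

\bibitem{MUY} M. Mihal\'ak, P. Uzna\'nski and P. Yordanov, Prime factorization of the Kirchhoff polynomial: compact enumeration of arborescences, arXiv:1507.07727.

\bibitem{SY} S. Sahi and S. Yao, The non-cooperative equilibria of a trading economy with complete markets and consistent prices, \emph{Journal of Mathematical Economics} 18 (1989), 325--346.

\bibitem{SS} L. Shapley and M. Shubik, Trade using one commodity as a means of payment, \emph{Journal of Political Economy} 85 (1977), 937--968.

\bibitem{Sorin} S. Sorin, Strategic market games with exchange rates, \emph{Journal of Economic Theory} 69 (1996), 431--446.

\bibitem{Starr} R. M. Starr, \emph{Why Is There Money?}, Edward Elgar, 2012.

\bibitem{Stiemke} E. Stiemke, \"Uber positive L\"osungen homogener linearer Gleichungen, \emph{Mathematische Annalen} 76 (1915), 340--342.

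\bibitem{VW} F. R. Velde and W. E. Weber, A model of bimetallism, Federal Reserve Bank of Minneapolis Working Paper 588, 1998.

\end{thebibliography}

\end{document}
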